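\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\Hs}{\tilde{H}^s}
\newcommand{\Co}{C_0(\overline{\Omega})}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\uu}{\underline{u}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pf}[1]{\smallskip\noindent{\bf Proof of #1.}\\}

\begin{document}

\title[Global bifurcation for a singular fractional equation]{Global bifurcation for a singular fractional equation: all exponents and the optimal dimension for bending}
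\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider, in a bounded $C^{1,1}$ domain $\Omega\subset\R^N$ with $N>2s$, the problem
\begin{equation*}
(P_\lambda)\quad\left\{\begin{array}{ll}
\Ds u=\lambda\left(K(x)u^{-\delta}+f(u)\right),\quad u>0&\mbox{in }\Omega,\\
u=0&\mbox{in }\R^N\setminus\Omega,
\end{array}\right.
\end{equation*}
where $K$ is comparable to ${\rm dist}(x,\partial\Omega)^{-\beta}$ and the right-hand side is convex and superlinear in $u$. Adimurthi, Giacomoni and Santra found an unbounded branch of solutions when $2\beta+\delta(2s-1)<1+2s$, and showed that it bends back at the extremal parameter if the extremal solution is bounded.

We obtain the branch for all $\delta>0$ and $0\le\beta<2s$, and we determine exactly the pairs $(N,s)$ for which the extremal solution is always bounded. They include all $N\le7$. The main step is a H\"older estimate up to the boundary for stable solutions, which we deduce from a recent interior estimate of Xiao. It requires no convexity of the domain and is new even without the singular term. For subcritical $f$ we also prove global multiplicity in the whole range of $\delta$ and $\beta$.
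\end{abstract}
\maketitle

\section{Introduction}
Throughout the paper $0<s<1$, $N>2s$, and $\Omega\subset\R^N$ is a bounded domain of class $C^{1,1}$. The operator in $(P_\lambda)$ is
\begin{equation*}
\Ds u(x)={\rm P.V.}\int_{\R^N}(u(x)-u(y))\,k(x-y)\dd y,\qquad k(x)=c_{N,s}|x|^{-N-2s},
\end{equation*}
normalized so that its symbol is $|\xi|^{2s}$. We fix $\delta>0$, $0\le\beta<2s$ and a weight $K\in C(\Omega)$ with
\begin{equation}\label{K}
C_1d(x)^{-\beta}\le K(x)\le C_2d(x)^{-\beta},\qquad d(x)={\rm dist}(x,\R^N\setminus\Omega),
\end{equation}
for some $C_1,C_2>0$. Our standing hypotheses on $f$ are:
\begin{itemize}
\item[{\bf (f1)}] $f\in C^1([0,\infty))\cap C^2((0,\infty))$, $f\ge0$, and $t^2f''(t)\to0$ as $t\to0^+$;
\item[{\bf (f2)}] $g(x,t)=K(x)t^{-\delta}+f(t)$ is strictly convex in $t>0$ for each $x\in\Omega$;
\item[{\bf (f3)}] $f(t)/t\to\infty$ as $t\to\infty$.
\end{itemize}

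For $\beta=0$ and $f(t)=t^p$, existence and multiplicity of solutions were obtained by variational methods in \cite{BDMP} and, for the critical power, in \cite{GMS}. The regularity theory for $f=0$ is developed in \cite{AGS,AGW}. The closest work to ours is that of Adimurthi, Giacomoni and Santra \cite{AGS}. Their main result \cite[Theorem~1.6]{AGS} gives an unbounded connected branch of solutions which contains a smooth curve $(u_\lambda)_{0<\lambda<\Lambda}$ of minimal solutions. It has two limitations. First, it assumes
\begin{equation}\label{energyrange}
2\beta+\delta(2s-1)<1+2s,
\end{equation}
which is the condition for solutions to have finite energy. Second, the branch is shown to bend back at $\Lambda$ only under the hypothesis that the extremal solution $u_\Lambda=\lim_{\lambda\uparrow\Lambda}u_\lambda$ is bounded. This hypothesis is verified in \cite{AGS} only when $f$ behaves like a subcritical power.

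The second point is the counterpart of a well-known problem of Brezis and V\'azquez \cite{BV}. For the Laplacian it was solved by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}, the answer being $N\le9$. For the regular fractional problem
\begin{equation}\label{gelfand}
\Ds u=\lambda f(u)\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ in }\R^N\setminus\Omega,
\end{equation}
the natural condition is
\begin{equation}\label{dim}
N=1\quad\mbox{or}\quad A_{N,s}:=4^s\frac{\Gamma(\frac N2)\Gamma(1+s)}{\Gamma(\frac N2-s)}>H_{N,s}:=4^s\frac{\Gamma(\frac{N+2s}4)^2}{\Gamma(\frac{N-2s}4)^2}.
\end{equation}
Here $\Ds(-2s\ln|x|)=A_{N,s}|x|^{-2s}$, and $H_{N,s}$ is the best constant in the Hardy inequality with weight $|x|^{-2s}$. Condition \eqref{dim} holds for every $s$ if $N\le7$, for $s>0.282\ldots$ if $N=8$, and for $s>0.632\ldots$ if $N=9$ (see \cite{RO}).

In general domains and for convex $f$, Ros-Oton and Serra \cite{RS2} proved that the extremal solution of \eqref{gelfand} is bounded if $N<4s$, or if $N<10s$ and $ff''/(f')^2$ has a limit at infinity. The exponential nonlinearity in symmetric convex domains is treated in \cite{RO}, the ball in \cite{SP}, and interior estimates for $s=1/2$, $N\le4$ in \cite{CS}. Recently Xiao \cite{X} proved an interior H\"older estimate for stable solutions in the whole range \eqref{dim}, and global bounds in convex domains. These results concern autonomous equations without a singular term, so they do not apply to $(P_\lambda)$.

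In this paper we remove \eqref{energyrange} and show that \eqref{dim} is the exact condition for the bending to occur for all data. We need some notation. We write $\Co$ for the continuous functions on $\R^N$ which vanish outside $\Omega$, $\Hs(\Omega)$ for the functions of $H^s(\R^N)$ which vanish outside $\Omega$, and $\G$ for the Green operator of $\Ds$ in $\Omega$.

\begin{defi}
A classical solution of $(P_\lambda)$ is a function $u\in\Co$, positive in $\Omega$, which satisfies the equation in the sense of distributions. The set of such pairs $(\lambda,u)$ with $\lambda>0$ is denoted by $\cS$. A weak solution is a positive $u\in L^1(\Omega)$ such that $u=\lambda\G[g(\cdot,u)]$.
\end{defi}

Let $\phi\in\Co$ be the solution of the pure singular problem $\Ds\phi=K\phi^{-\delta}$, $\phi>0$ in $\Omega$, given by \cite[Theorem~1.2]{AGS}. Set $\uu_\lambda=\lambda^{1/(1+\delta)}\phi$, so that $\Ds\uu_\lambda=\lambda K\uu_\lambda^{-\delta}$.

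\begin{defi}
$X$ is the Banach space of those $u\in\Co$ for which $\|u\|_X=\sup_\Omega|u|/\phi$ is finite, and $X^+$ is the open cone $\{u\in X:\inf_\Omega u/\phi>0\}$.
\end{defi}

\begin{theo}\label{branch}
Let $\delta>0$, $0\le\beta<2s$, and assume {\bf(f1)}--{\bf(f3)}.
\begin{itemize}
\item[i)] $\Lambda=\sup\{\lambda:(\lambda,u)\in\cS\}$ is positive and finite. If $(\lambda,u)\in\cS$, then $u\in X^+$ and $u-\uu_\lambda\in\Hs(\Omega)$.
\item[ii)] For $0<\lambda<\Lambda$ there is a minimal classical solution $u_\lambda$, and $\lambda\mapsto u_\lambda\in X$ is nondecreasing and of class $C^2$. The component $\cC$ of $(0,0)$ in $\cS\cup\{(0,0)\}\subset\R\times\Co$ contains this curve and is unbounded. In particular $\cC$ bifurcates from infinity at some point of $[0,\Lambda]$.
\item[iii)] $u_\Lambda=\lim_{\lambda\uparrow\Lambda}u_\lambda$ is a weak solution of $(P_\Lambda)$. If $\liminf_{t\to\infty}tf'(t)/f(t)>1$, then $u_\lambda-\uu_\lambda\to u_\Lambda-\uu_\Lambda$ in $\Hs(\Omega)$.
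\item[iv)] If $u_\Lambda$ is bounded, it is the only classical solution of $(P_\Lambda)$, and near $(\Lambda,u_\Lambda)$ the set $\cS$ is a $C^2$ curve $(\lambda(\tau),u(\tau))\in\cC$ with
\begin{equation}\label{fold}
\lambda(0)=\Lambda,\quad u(0)=u_\Lambda,\quad\lambda'(0)=0,\quad\lambda''(0)<0.
\end{equation}
If $u_\Lambda$ is unbounded, $(P_\Lambda)$ has no classical solution.
\end{itemize}
\end{theo}

\begin{rema}
The hypotheses on $K$ and $f$ in \cite{AGS} imply ours, including the additional one in iii). Since $\phi\in\Hs(\Omega)$ exactly when \eqref{energyrange} holds, we recover the energy statements of \cite[Theorem~1.6]{AGS} in that case. The bound $\beta<2s$ cannot be relaxed. Indeed, if $\beta\ge2s$, a classical solution would satisfy $\Ds u\ge c\,d^{-2s}$, and comparison with the torsion function of $B_{d(x)/2}(x)$ would give $\inf_\Omega u>0$.
\end{rema}

Our main result concerns the alternative in iv).

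\begin{theo}\label{main}
Let $\delta>0$ and $0\le\beta<2s$.
\begin{itemize}
\item[i)] If \eqref{dim} holds, then $u_\Lambda$ is bounded for every $\Omega$, every $K$ satisfying \eqref{K} and every $f$ satisfying {\bf(f1)}--{\bf(f3)}. Hence $\cC$ always bends back at $\Lambda$ as in \eqref{fold}.
\item[ii)] If \eqref{dim} fails and $\Omega$ is the unit ball, then $u_\Lambda$ is unbounded for some locally H\"older continuous $K$ satisfying \eqref{K} and some increasing convex $f\in C^2([0,\infty))$ with $f(0)=0$ and $f'(t)/f(t)\to1$ as $t\to\infty$.
\end{itemize}
\end{theo}

The data in ii) satisfy the assumptions on $K$ and $f$ of \cite[Theorem~1.6]{AGS}. Assertion i) comes from the following estimate, whose constant does not depend on the nonlinearity. We write $[\varphi]=\|(-\Delta)^{s/2}\varphi\|_{L^2(\R^N)}$.

\begin{theo}\label{global}
Assume \eqref{dim}, and let $0<\gamma<s$ and $\kappa\ge0$. Let $F\in C^1(\R)$ be nonnegative, nondecreasing and convex. Suppose that $0\le u\in\Co$ satisfies
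\begin{equation}\label{almost}
\Ds u=F(u)+h\ \mbox{ in }\Omega,\qquad\int_\Omega F'(u)\varphi^2\le[\varphi]^2+\int_\Omega a\varphi^2\quad\forall\varphi\in C_c^\infty(\Omega),
\end{equation}
where $a,h\ge0$ are measurable, $a\le\kappa d^{-2s}$ and $h+au\le Md^{\gamma-2s}$. Then
\begin{equation*}
\|u\|_{C^\alpha(\R^N)}\le C\left(\|u\|_{L^1(\Omega)}+M\right),
\end{equation*}
with $\alpha=\alpha(N,s,\gamma)>0$ and $C=C(\Omega,s,\gamma,\kappa)$.
\end{theo}

The case $a=h=0$ removes the convexity of the domain for the regular problem.

\begin{coro}\label{brezis}
Assume \eqref{dim}. Let $f\in C^1([0,\infty))$ be convex and nondecreasing, with $f(0)>0$ and $f(t)/t\to\infty$. Then the extremal solution of \eqref{gelfand} is bounded in every bounded $C^{1,1}$ domain.
\end{coro}

The proof of Theorem~\ref{global} has two steps. In the interior we compare $u$ with an exact stable solution of the autonomous equation, to which Xiao's estimate applies. The stability inequality on a larger ball controls the error in $L^1$, through the nonlocal interaction term. At the boundary we argue by blow-up, as in \cite{Simon} and \cite{CFRS}. The limit in the half-space may solve an equation whose nonlinearity is infinite at the maximum of the solution, so the monotonicity theorem of \cite{FW} is not available. We exclude this limit by a single reflection, using stability in place of a maximum principle in narrow domains. Theorem~\ref{global}, Theorem~\ref{main}~i) and Corollary~\ref{brezis} rely on the preprint \cite{X}, through the statement quoted below as Theorem~\ref{xiao}. Our other results do not.

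Finally, for subcritical growth there is no restriction on the dimension.

\begin{theo}\label{subcritical}
Let $\delta>0$, $0\le\beta<2s$, and assume {\bf(f1)}, {\bf(f2)} and $f(t)/t^p\to c_0>0$ as $t\to\infty$, with $1<p<\frac{N+2s}{N-2s}$. Then $\cS\cap\{\lambda\ge\lambda_0\}$ is compact in $\R\times X$ for each $\lambda_0>0$, so $\cC$ bifurcates from infinity only at $\lambda=0$. Problem $(P_\lambda)$ has at least two classical solutions on $\cC$ for every $\lambda\in(0,\Lambda)$. It has exactly two for $\lambda<\Lambda$ close to $\Lambda$, and exactly one for $\lambda=\Lambda$.
\end{theo}

The corresponding result \cite[Theorem~1.7]{AGS} assumes in addition that $\beta=0$, that \eqref{energyrange} holds, and that $\sup_{t>0}tf'(t)/f(t)<\frac{N+2s}{N-2s}$.

Section~\ref{s:linear} contains the linear theory, and Section~\ref{s:branch} the proof of Theorem~\ref{branch}. Theorem~\ref{global} is proved in Section~\ref{s:stable}. In Section~\ref{s:appl} we prove Theorem~\ref{main}, Corollary~\ref{brezis} and Theorem~\ref{subcritical}. Two lemmas on test functions are placed in the appendix.

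\section{The pure singular problem and the linearized operator}\label{s:linear}
We set
\begin{equation*}
\langle u,v\rangle=\frac12\iint(u(x)-u(y))(v(x)-v(y))k(x-y)\dd x\dd y,\qquad\|u\|_{L^1_s}=\int_{\R^N}\frac{|u(x)|\dd x}{1+|x|^{N+2s}},
\end{equation*}
so that $[u]^2=\langle u,u\rangle$. The space $C_c^\infty(\Omega)$ is dense in $\Hs(\Omega)$, and $\int_\Omega d^{-2s}\varphi^2\le C[\varphi]^2$ on $\Hs(\Omega)$. We use the following known facts, in which equations are understood in the sense of distributions.
\begin{itemize}
\item[(L1)] Let $w\in C(\R^N)\cap L^1_s$ satisfy $\Ds w\ge0$ in an open set $D$. If $D$ is bounded and $w\ge0$ outside $D$, then $w\ge0$. If $w\ge0$ in $\R^N$ and $w$ vanishes at a point of $D$, then $w\equiv0$. See \cite[Section~2]{Si}.
\item[(L2)] The kernel of $\G$ is symmetric, nonnegative and at most $C|x-y|^{2s-N}$. The map $h\mapsto\G h/d^s$ is bounded from $L^\infty(\Omega)$ to a H\"older space on $\overline\Omega$ \cite{RS1}. Both $\G1$ and the first eigenfunction $\phi_{1,s}$ are comparable to $d^s$.
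\item[(L3)] For $0<\gamma<s$, $\G[d^{\gamma-2s}]$ is comparable to $d^\gamma$ \cite{Ab}. Hence, if $|h|\le Md^{\gamma-2s}$, then $\G h$ is the only solution in $\Co$ of $\Ds w=h$ in $\Omega$. The interior estimate \cite[Corollary~2.5]{RS1} on the balls $B_{d(x)/2}(x)$ then gives $\|\G h\|_{C^\gamma(\R^N)}\le CM$.
\end{itemize}

By \cite[Theorem~1.2]{AGS} we have $\phi\ge c\,d^{\gamma_*}$, where $\gamma_*=\min\{s,\frac{2s-\beta}{1+\delta}\}$. Fix $\gamma\in(0,\gamma_*)$ and put $\rho=K\phi^{-\delta}$. Then
\begin{equation}\label{rho}
c\le\rho\le Cd^{\gamma-2s},\qquad\rho/\phi\le Cd^{-2s},\qquad\phi=\G\rho\ge c\,d^s,\qquad\int_\Omega\rho\,d^s<\infty.
\end{equation}
Let $Y$ be the space of measurable functions with $\|h\|_Y=\|h/\rho\|_{L^\infty(\Omega)}<\infty$. By \eqref{rho}, (L2) and (L3), $\G:Y\to X$ has norm one and $\G:L^\infty(\Omega)\to X$ is compact.

Linearizing the singular term produces a potential which may be as large as $d^{-2s}$. We treat it by the maximum principle, and need no compactness for it. For $s=1$, weighted spaces of this kind were used for very singular problems in \cite{BGP}.

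\begin{lemm}\label{resolvent}
Let $0\le a\le C\rho/\phi$. Then $v\mapsto v+\G[av]$ is an isomorphism of $X$. For $h\in Y$, the equation $\Ds w+aw=h$ has a unique solution $w=R_ah$ in $X$, and $|R_ah|\le\G|h|$. If $h$ is bounded, $R_ah$ belongs to $\Hs(\Omega)$ and is the variational solution.
\end{lemm}
\pf{Lemma~\ref{resolvent}}
Let $w\in X$ satisfy $w+\G[aw]=\G h$. On the open set $\{w>\G|h|\}$ we have $aw\ge0$, hence $\Ds(\G|h|-w)\ge0$. By (L1) this set is empty. The same applies to $-w$, so $|w|\le\G|h|$.

Now let $v+\tau\G[av]=y$ with $\tau\in[0,1]$. We apply the last bound to $w=v-y$, with potential $\tau a$ and $h=-\tau ay$, and get $\|v\|_X\le(1+\|a\phi\|_Y)\|y\|_X$. The method of continuity gives the isomorphism. If $h$ is bounded, Lemma~\ref{parts} applied to $\pm w$ shows that $w\in\Hs(\Omega)$. The variational formulation follows by density, since $a\le Cd^{-2s}$.
\qed

\smallskip
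Define $\Phi:(0,\infty)\times X^+\to X$ by $\Phi(\lambda,u)=u-\lambda\G[g(\cdot,u)]$. This map is of class $C^2$. Indeed, for $j=0,1,2$ and suitable constants $c_j$,
\begin{equation*}
\phi^j\,\partial_t^jg(x,u)=c_j\,\rho\,(u/\phi)^{-\delta-j}+(u/\phi)^{-j}\,u^jf^{(j)}(u),
\end{equation*}
and by {\bf(f1)} the right-hand side is a continuous function of $u\in X^+$ with values in $Y$. We also set
\begin{equation*}
\Lambda_1(\lambda,u)=\inf\left\{[\varphi]^2-\lambda\int_\Omega g_t(x,u)\varphi^2\ :\ \varphi\in\Hs(\Omega),\ \|\varphi\|_{L^2}=1\right\}.
\end{equation*}

\begin{lemm}\label{eigen}
The function $\Lambda_1$ is continuous on $(0,\infty)\times X^+$. The operator $\partial_u\Phi(\lambda,u)$ is Fredholm of index zero, and it is invertible if $\Lambda_1(\lambda,u)>0$. If $\Lambda_1(\lambda,u)=0$, its kernel is spanned by a function $\psi$ such that $0\le\psi\le Cd^s$ and $\{\psi>0\}$ is dense in $\Omega$. In that case its range is the kernel of the functional $\ell(v)=\lambda\int_\Omega g_t(x,u)\psi v$, and
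\begin{equation}\label{ell}
\ell(\G h)=\int_\Omega h\psi\qquad\mbox{for all }h\in Y.
\end{equation}
\end{lemm}
\pf{Lemma~\ref{eigen}}
Write $\lambda g_t(x,u)=b-a$, where $a=\lambda\delta Ku^{-\delta-1}\le C\rho/\phi$ and $b=\lambda f'(u)$ is bounded. By \eqref{rho} and the Hardy inequality, the quadratic form defining $\Lambda_1$ is bounded on $\Hs(\Omega)$ and depends continuously on $(\lambda,u)$. It is bounded below by $[\varphi]^2-\|b\|_\infty\|\varphi\|_{L^2}^2$. Hence $\Lambda_1$ is continuous and the infimum is attained.

We have $\partial_u\Phi\,v=v+\G[av]-\G[bv]$, which is an isomorphism plus a compact operator. An element of the kernel satisfies $v=R_a(bv)$. So it lies in $\Hs(\Omega)$ and, unless it vanishes, it is an eigenfunction with eigenvalue $0$. This gives the invertibility when $\Lambda_1>0$.

Let $\Lambda_1=0$. Minimizers do not change sign, because $[\,|\varphi|\,]<[\varphi]$ if $\varphi$ does. So no minimizer has mean zero, and the eigenspace is spanned by one function $\psi\ge0$. From $\Ds\psi\le C\psi$ we get $\psi\le C\G\psi$, and iterating Young's inequality gives $\psi\in L^\infty$. Therefore $\psi=R_a(b\psi)\in X$ and $\psi\le Cd^s$. If $\psi$ vanished in a ball contained in $\Omega$, then $\Ds\psi$ would be negative there, contrary to the equation.

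Finally, $\int_\Omega|g_t(x,u)|\psi\phi\le C\int_\Omega\rho d^s<\infty$. Thus $\ell$ is bounded on $X$, and \eqref{ell} follows from $\psi=\lambda\G[g_t(\cdot,u)\psi]$ by Fubini's theorem. By \eqref{ell}, $\ell$ is nonzero and vanishes on the range of $\partial_u\Phi$, which has codimension one.
\qed

\section{Global bifurcation results}\label{s:branch}
We begin with the basic properties of $\cS$.

\begin{prop}\label{basic}
\begin{itemize}
\item[i)] If $(\lambda,u)\in\cS$, then $\uu_\lambda\le u\le\uu_\lambda+\lambda\G[f(u)]$ and $u-\uu_\lambda\in\Hs(\Omega)$. In particular $\cS=\Phi^{-1}(0)$.
\item[ii)] $\cC$ is unbounded and $0<\Lambda<\infty$. On $\cS\cap\{\lambda\ge\lambda_0\}$, with $\lambda_0>0$, the norm $\|u\|_{L^1}$ is bounded.
\item[iii)] The topologies of $\R\times\Co$ and $\R\times X$ agree on $\cS$, and the sets $\cS\cap\{\lambda\ge\lambda_0,\ \|u\|_\infty\le M\}$ are compact.
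\end{itemize}
\end{prop}
\pf{Proposition~\ref{basic}}
On $\{u<\uu_\lambda\}$ we have $\Ds(u-\uu_\lambda)\ge0$, so this set is empty by (L1). Hence $\Ds(u-\uu_\lambda)\le\lambda f(u)$ in $\Omega$, and i) follows from (L1), (L3) and Lemma~\ref{parts}.

Define $T:[0,\infty)\times\Co\to\Co$ by $T(0,u)=0$ and
\begin{equation*}
T(\lambda,u)=\lambda\G\left[g(\cdot,\max\{u,\uu_\lambda\})\right]\quad\mbox{for }\lambda>0.
\end{equation*}
Since $\lambda K\max\{u,\uu_\lambda\}^{-\delta}\le\lambda^{1/(1+\delta)}\rho$, (L3) and dominated convergence show that $T$ is compact and continuous. A fixed point with $\lambda>0$ satisfies $u\ge\uu_\lambda$, by the same comparison as above. So the set of fixed points is $\cS\cup\{(0,0)\}$. For a compact continuous map with $T(0,\cdot)=0$, the component of $(0,0)$ in the set of fixed points is unbounded \cite[Theorem~3.2]{Ra}. Thus $\cC$ is unbounded, and $\Lambda>0$.

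If $(\lambda,u)\in\cS$, the symmetry of $\G$ gives
\begin{equation*}
\lambda_{1,s}\int_\Omega u\phi_{1,s}=\lambda\int_\Omega g(x,u)\phi_{1,s},
\end{equation*}
where $\lambda_{1,s}$ is the first eigenvalue of $\Ds$. Since $g(x,t)\ge ct$, we get $\Lambda<\infty$. Since also $\lambda_{1,s}t\le\frac{\lambda_0}2g(x,t)+C$, the integral $\int_\Omega g(x,u)\phi_{1,s}$ is bounded for $\lambda\ge\lambda_0$. So is $\|u\|_{L^1}=\lambda\int_\Omega g(x,u)\,\G1$. This proves ii).

The sets in iii) are compact in $\R\times\Co$ because $T$ is compact. If $(\lambda,u),(\lambda',v)\in\cS$ and $a=\lambda\delta K\int_0^1(v+\tau(u-v))^{-\delta-1}\dd\tau$, then
\begin{equation*}
u-v=R_a\left((\lambda-\lambda')Kv^{-\delta}+\lambda f(u)-\lambda'f(v)\right).
\end{equation*}
By Lemma~\ref{resolvent} and i), $\|u-v\|_X\to0$ when $\lambda'\to\lambda$ and $v\to u$ uniformly.
\qed

\smallskip
The next lemma is the usual comparison principle for stable solutions of convex problems (see \cite{BV}). It does not require the solutions to have finite energy.

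\begin{lemm}\label{comparison}
Let $(\lambda,u),(\lambda',v)\in\cS$ with $\lambda\le\lambda'$. If $\Lambda_1(\lambda,u)\ge0$, then $u\le v$. If $\Lambda_1(\lambda,u)=0$, then $\lambda'=\lambda$ and $v=u$.
\end{lemm}
\pf{Lemma~\ref{comparison}}
Let $e=g(x,v)-g(x,u)-g_t(x,u)(v-u)$. By {\bf(f2)}, $e>0$ wherever $u\ne v$. The function $z=u-v$ satisfies $\Ds z\le\lambda g_t(x,u)z-\lambda e$, and $g_t(x,u)$ is bounded above. By Lemma~\ref{parts}, $z^+\in\Hs(\Omega)$ and we may test with $(z-\epsilon)^+$. Letting $\epsilon\to0$, we obtain
\begin{equation*}
[z^+]^2-\lambda\int_\Omega g_t(x,u)(z^+)^2\le-\lambda\int_\Omega ez^+.
\end{equation*}
If $\Lambda_1(\lambda,u)\ge0$, this forces $z^+=0$. If $\Lambda_1(\lambda,u)=0$, we apply $\ell$ to the identity $v-u=\G[\lambda'g(\cdot,v)-\lambda g(\cdot,u)]$ and find
\begin{equation}\label{tangent}
\int_\Omega\left((\lambda'-\lambda)g(x,v)+\lambda e\right)\psi=0.
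\end{equation}
Hence $\lambda'=\lambda$, and $v=u$ on the dense set $\{\psi>0\}$.
\qed

\smallskip
Our hypotheses do not make $f$ monotone or convex, so we split $g$ differently. Let $K_0=\inf_\Omega K$. The function $g_0(t)=K_0t^{-\delta}+f(t)$ is convex by {\bf(f2)} and has a minimum point $t_*>0$ by {\bf(f3)}. Then $g(x,t)=F(t)+g_1(x,t)$, where
\begin{equation}\label{split}
F(t)=g_0(\max\{t,t_*\})-g_0(t_*),\qquad g_1(x,t)=(K(x)-K_0)t^{-\delta}+g_0(\min\{t,t_*\}).
\end{equation}
The function $F\in C^1(\R)$ is nonnegative, nondecreasing and convex, $f-F$ is bounded on $[0,\infty)$, and
\begin{equation}\label{g1}
0\le g_1\le Kt^{-\delta}+C,\qquad0\le-\partial_tg_1\le\delta Kt^{-\delta-1}+C\,{\bf1}_{\{t\le t_*\}}.
\end{equation}

\pf{Theorem~\ref{branch}}
Assertion i) is contained in Proposition~\ref{basic}.

To prove ii), let $I$ be the set of those $\lambda$ for which some $(\lambda,u)\in\cS$ has $\Lambda_1(\lambda,u)>0$. By Lemma~\ref{comparison} this $u$ is the minimal solution $u_\lambda$, and it is nondecreasing in $\lambda\in I$. For small $t$ we have $g_t(x,t)\le0$ for all $x$, so every solution with small sup norm has $\Lambda_1>0$. As $\cC$ contains points of $\cS$ arbitrarily close to $(0,0)$, the set $I$ is not empty.

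By Lemma~\ref{eigen} and the implicit function theorem, $I$ is open, hence contained in $(0,\Lambda)$, and $\lambda\mapsto u_\lambda\in X$ is $C^2$ on $I$. Let $I\ni\lambda_n\to\lambda\in(0,\Lambda)$, and choose $(\lambda',v)\in\cS$ with $\lambda'>\lambda$. Then $u_{\lambda_n}\le v$ for large $n$. By Proposition~\ref{basic}~iii), a subsequence converges in $X$ to a solution $u$ with $\Lambda_1(\lambda,u)\ge0$. Equality is excluded by Lemma~\ref{comparison}, since $\lambda'>\lambda$. Thus $I=(0,\Lambda)$. The points of $\cC$ near $(0,0)$ are minimal solutions, so by monotonicity $u_\lambda\to0$ uniformly as $\lambda\to0$. The curve of minimal solutions therefore lies in $\cC$.

We turn to iii). By Proposition~\ref{basic}~ii), $u_\Lambda\in L^1(\Omega)$. We pass to the limit in $u_\lambda=\lambda\G[F(u_\lambda)+g_1(\cdot,u_\lambda)]$, by monotone convergence in the first term and dominated convergence in the second. So $u_\Lambda$ is a weak solution.

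Set $w_\lambda=u_\lambda-\uu_\lambda$ and $e_\lambda=\lambda K(\uu_\lambda^{-\delta}-u_\lambda^{-\delta})$. Then
\begin{equation}\label{weq}
\Ds w_\lambda+e_\lambda=\lambda f(u_\lambda),\qquad\lambda\delta Ku_\lambda^{-\delta-1}w_\lambda\le e_\lambda\le Cd^{-2s}w_\lambda,
\end{equation}
and for $\lambda<\Lambda$ this equation can be tested with any element of $\Hs(\Omega)$. Since $\Lambda_1(\lambda,u_\lambda)>0$,
\begin{equation*}
\lambda\int_\Omega f'(u_\lambda)w_\lambda^2\le[w_\lambda]^2+\int_\Omega e_\lambda w_\lambda=\lambda\int_\Omega f(u_\lambda)w_\lambda.
\end{equation*}
Under the additional hypothesis there is $\epsilon>0$ such that $f'(u_\lambda)w_\lambda\ge(1+\epsilon)f(u_\lambda)$ wherever $u_\lambda$ exceeds a fixed constant. Hence $\int_\Omega f(u_\lambda)u_\lambda$ and $[w_\lambda]$ are bounded. It follows that $F(u_\Lambda)u_\Lambda\in L^1(\Omega)$ and $w_\lambda\rightharpoonup w_\Lambda$ in $\Hs(\Omega)$. Next,
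\begin{equation*}
\langle w_\lambda,w_\lambda-w_\Lambda\rangle=\lambda\int_\Omega f(u_\lambda)(w_\lambda-w_\Lambda)+\int_\Omega e_\lambda w_\Lambda-\int_\Omega e_\lambda w_\lambda.
\end{equation*}
The first integral tends to $0$ by dominated convergence. By \eqref{weq}, $d^se_\lambda$ is bounded in $L^2$, so the second tends to $\int_\Omega e_\Lambda w_\Lambda$. By Fatou's lemma this is at most the lower limit of the third. Thus $\limsup[w_\lambda]\le[w_\Lambda]$, and the convergence is strong.

It remains to prove iv). A classical solution of $(P_\Lambda)$ lies above every $u_\lambda$, which gives the last statement. Suppose that $u_\Lambda$ is bounded. By Proposition~\ref{basic}~iii), $(\Lambda,u_\Lambda)\in\cC$ and $\Lambda_1(\Lambda,u_\Lambda)\ge0$. Equality holds because $\Lambda\notin I$, and uniqueness follows from Lemma~\ref{comparison}.

We now argue as Crandall and Rabinowitz \cite{CR}. By \eqref{ell}, $\ell(\partial_\lambda\Phi)=-\int_\Omega g(x,u_\Lambda)\psi\ne0$. So $D\Phi(\Lambda,u_\Lambda)$ is onto, with kernel spanned by $(0,\psi)$. Near $(\Lambda,u_\Lambda)$ the set $\cS$ is therefore a $C^2$ curve with $\lambda'(0)=0$ and $u'(0)=\psi$. Differentiating $\Phi(\lambda(\tau),u(\tau))=0$ twice and applying $\ell$, we get
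\begin{equation*}
\lambda''(0)\int_\Omega g(x,u_\Lambda)\psi=-\Lambda\int_\Omega g_{tt}(x,u_\Lambda)\psi^3.
\end{equation*}
Here $g_{tt}(x,u_\Lambda)\ge0$, and the inequality is strict near $\partial\Omega$ by {\bf(f1)}. Hence $\lambda''(0)<0$.
\qed

\section{H\"older estimates for stable solutions}\label{s:stable}
In this section we assume \eqref{dim} and prove Theorem~\ref{global}. We use \cite[Theorem~1.1]{X}, which after a dilation reads as follows.

\begin{theo}[Xiao]\label{xiao}
There are $\alpha_0\in(0,\min\{1,2s\})$ and $C$, depending only on $N$ and $s$, with the following property. Let $F\in C^1(\R)$ be nonnegative and convex. Let $w\in L^\infty_{\rm loc}(B_1)\cap L^1_s$ solve $\Ds w=F(w)$ in $B_1$ in the sense of distributions, with $\int F'(w)\varphi^2\le[\varphi]^2$ for all $\varphi\in C_c^\infty(B_1)$. Then $\|w\|_{C^{\alpha_0}(B_{1/2})}\le C\|w\|_{L^1_s}$.
\end{theo}

Put $\alpha_1=\alpha_0/2$. We first show that this estimate survives a bounded perturbation of the equation and of the stability inequality.

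\begin{prop}\label{interior}
Let $F$ be as in Theorem~\ref{global}. Let $u\in C(\R^N)$ be bounded and nonnegative, and satisfy \eqref{almost} with $B_1$ in place of $\Omega$, where $h\ge0$, $0\le a\le\kappa$ and $h+au\le M$. Then
\begin{equation*}
[u]_{C^{\alpha_1}(B_{1/2})}\le C(N,s,\kappa)\left(\|u\|_{L^1_s}+M\right).
\end{equation*}
\end{prop}
\pf{Proposition~\ref{interior}}
Let $x_0\in B_{1/2}$, $0<r\le1/8$ and $B=B_r(x_0)$. We denote by $\G_B$ the Green operator of $B$.

{\it Step 1: a stable replacement.} The function $w_0=u-\G_B[F(u)+h]$ is $s$-harmonic in $B$ and equals $u$ outside $B$, so $w_0\ge0$. The iterates $w_{j+1}=w_0+\G_B[F(w_j)]$ increase, and they stay below $u$ because $h\ge0$. Their limit $w$ satisfies
\begin{equation*}
w=w_0+\G_B[F(w)],\qquad0\le w\le u.
\end{equation*}
We claim that $w$ is stable in $B$. Otherwise the first Dirichlet eigenvalue $\sigma$ of $\Ds-F'(w)$ in $B$ is negative. Let $\psi\ge0$ be a first eigenfunction; it is bounded. As $F\in C^1$, for small $\epsilon>0$ the function $\hat w=w-\epsilon\psi$ satisfies
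\begin{equation*}
\hat w=w_0+\G_B\left[F(w)-\epsilon(F'(w)+\sigma)\psi\right]\ge w_0+\G_B[F(\hat w)]\ge w_0.
\end{equation*}
By induction $w_j\le\hat w$ for all $j$. Hence $w\le w-\epsilon\psi$, which is absurd.

{\it Step 2: the error.} The function $z=u-w=\G_B[F(u)-F(w)+h]$ lies in $\Hs(B)$, and $0\le z\le u$. The quadratic form $Q(\varphi)=[\varphi]^2+\int(a-F'(u))\varphi^2$ is nonnegative on $\Hs(B_1)$. By convexity $F(u)-F(w)\le F'(u)z$, so
\begin{equation*}
Q(z)\le\int_B(h+az)z\le M\|z\|_{L^1}.
\end{equation*}
Fix a nonzero $\zeta_0\ge0$ in $C_c^\infty(B_3\setminus\overline B_2)$ and let $\zeta(x)=\zeta_0((x-x_0)/r)$. Then $Q(\zeta)\le Cr^{N-2s}$. As $z$ and $\zeta$ have disjoint supports, the associated bilinear form satisfies
\begin{equation*}
-Q(z,\zeta)=\iint z(x)\zeta(y)k(x-y)\dd x\dd y\ge cr^{-2s}\|z\|_{L^1}.
\end{equation*}
The Cauchy--Schwarz inequality $Q(z,\zeta)^2\le Q(z)Q(\zeta)$ now gives
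\begin{equation}\label{error}
\|u-w\|_{L^1(\R^N)}\le CMr^{N+2s}.
\end{equation}

{\it Step 3: iteration.} Let $E(r)=\min_{t\in\R}\|u(x_0+r\,\cdot)-t\|_{L^1_s}$, and let $t$ attain the minimum. The function $\tilde w=w(x_0+r\,\cdot)-t$ is a stable solution in $B_1$ for the nonlinearity $r^{2s}F(\cdot+t)$. By \eqref{error} and Theorem~\ref{xiao},
\begin{equation*}
\|\tilde w\|_{L^1_s}+\|\tilde w\|_{C^{\alpha_0}(B_{1/2})}\le C\left(E(r)+Mr^{2s}\right).
\end{equation*}
Let $0<\theta<1/2$. We estimate $\tilde w(\theta y)-\tilde w(0)$ by the H\"older norm where $|\theta y|<1/2$, and by the $L^1_s$ norm and $|\tilde w(0)|$ elsewhere. Since $\alpha_0<2s$, we obtain
\begin{equation*}
E(\theta r)\le\|\tilde w(\theta\,\cdot)-\tilde w(0)\|_{L^1_s}+(\theta r)^{-N}\|z\|_{L^1}\le C\theta^{\alpha_0}E(r)+C\theta^{-N}Mr^{2s}.
\end{equation*}
Fix $\theta$ with $C\theta^{\alpha_0}\le\theta^{\alpha_1}/2$. Iterating, we get $E(r)\le Cr^{\alpha_1}(\|u\|_{L^1_s}+M)$ for $r=\theta^j/8$, $j\ge0$. As $E(r)$ controls the mean oscillation of $u$ on $B_r(x_0)$, Campanato's criterion completes the proof.
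\qed

\pf{Theorem~\ref{global}}
Let $\alpha=\frac12\min\{\alpha_1,\gamma\}$. By (L3), $u=O(d^\gamma)$. So $S=\sup_\Omega u/d^\alpha$ is finite and is attained in $\Omega$. Proposition~\ref{interior}, rescaled to $B_{d(x)/2}(x)$, gives
\begin{equation}\label{whitney}
[u]_{C^{\alpha_1}(B_{d(x)/4}(x))}\le C(S+M)\,d(x)^{\alpha-\alpha_1}\qquad\mbox{for }x\in\Omega.
\end{equation}
Together with $0\le u\le Sd^\alpha$, this implies $\|u\|_{C^\alpha(\R^N)}\le C(S+M)$. It remains to prove that $S\le C(\|u\|_{L^1}+M)$.

Suppose that this fails. The hypotheses are preserved if we replace $(u,F,h,M)$ by $(cu,cF(\cdot/c),ch,cM)$ with $c>0$. So there are $u_n,F_n,h_n,a_n,M_n$ as in the statement with
\begin{equation*}
S_n=1,\qquad\|u_n\|_{L^1}+M_n\to0.
\end{equation*}

{\it Step 1: blow-up.} The sequence $u_n$ is bounded in $C^\alpha(\R^N)$, hence tends to $0$ uniformly. Since $u_n\ge F_n(0)\,\G1$, also $F_n(0)\to0$. Choose $x_n\in\Omega$ with $u_n(x_n)=r_n^\alpha$, where $r_n=d(x_n)$. Then $r_n\to0$. Write $x_n=\xi_n+r_nO_ne_N$, with $\xi_n\in\partial\Omega$ and $O_n$ orthogonal, and set
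\begin{equation*}
v_n(y)=r_n^{-\alpha}u_n(\xi_n+r_nO_ny),\quad d_n(y)=r_n^{-1}d(\xi_n+r_nO_ny),\quad\tilde F_n(t)=r_n^{2s-\alpha}F_n(r_n^\alpha t).
\end{equation*}
We have $d_n(y)\le|y|$, $d_n\to y_N^+$ locally uniformly, and $\tilde F_n(0)\to0$. In $\{d_n>0\}$ the function $v_n$ satisfies \eqref{almost} with nonlinearity $\tilde F_n$ and with coefficients $\tilde h_n,\tilde a_n\ge0$ such that
\begin{equation}\label{small}
\tilde h_n+\tilde a_nv_n\le M_nr_n^{\gamma-\alpha}d_n^{\gamma-2s}.
\end{equation}
Along a subsequence, $v_n\to v$ locally uniformly in $\R^N$ and in $L^1_s$. By \eqref{whitney},
\begin{equation}\label{limit}
0\le v\le(y_N^+)^\alpha,\qquad v(e_N)=1,\qquad[v]_{C^{\alpha_1}(B_{y_N/4}(y))}\le Cy_N^{\alpha-\alpha_1}\quad\mbox{for }y\in\R^N_+,
\end{equation}
where $\R^N_+=\{y_N>0\}$.

By \eqref{small}, the nonnegative functions $\tilde F_n(v_n)$ converge to $\nu=\Ds v$ as distributions in $\R^N_+$. So $\nu$ is a nonnegative Radon measure there, and the convergence holds against functions of $C_c(\R^N_+)$. By (L1), $v>0$ in $\R^N_+$. Then \eqref{small} shows that $\tilde a_n\to0$ locally uniformly in $\R^N_+$. The stability inequality bounds $\tilde F_n'(v_n)\ge0$ in $L^1_{\rm loc}(\R^N_+)$. Along a further subsequence these functions converge, against $C_c(\R^N_+)$, to a Radon measure $V\ge0$ such that
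\begin{equation}\label{Vstable}
\int\varphi^2\dd V\le[\varphi]^2\qquad\mbox{for all }\varphi\in C_c(\R^N_+)\cap H^s(\R^N).
\end{equation}
This holds first for smooth $\varphi$, and then in general by mollification. Let $m=\sup v\in[1,\infty]$.

{\it Step 2: the nonlinearity does not disappear.} Suppose that $\tilde F_n'(t)\to0$ for every $t\in(0,m)$. By convexity and monotonicity,
\begin{equation*}
\tilde F_n(v_n)\le\tilde F_n(0)+t\tilde F_n'(t)+(v_n-t)^+\tilde F_n'(v_n).
\end{equation*}
Hence $\nu\le(v-t)^+V$ for all $t<m$, and so $\nu=0$. Recall that $\Ds(y_N^+)^\alpha=c\,y_N^{\alpha-2s}$ in $\R^N_+$, with $c>0$ because $0<\alpha<s$. The function $(y_N^+)^\alpha-v\ge0$ then has positive fractional Laplacian in $\R^N_+$ and vanishes at $e_N$. This contradicts (L1).

Passing to a subsequence, we thus have $\tilde F_n'(t_0)\ge b>0$ for some $t_0\in(0,m)$. Fix $t_0<t_1<t_2<m$. On the open set $\{v>t_0\}$ we have $V\ge b\dd y$. By \eqref{Vstable} and scaling, there is $R_0$ such that this set contains no ball of radius $R_0$. On the other hand, by \eqref{limit} the oscillation of $v$ on $B_{R_0}(y)$ tends to $0$ uniformly as $y_N\to\infty$. So there is $\mu>0$ such that
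\begin{equation}\label{far}
v\le t_1\quad\mbox{in }\{y_N\ge\mu\}.
\end{equation}
In particular $m<\infty$, by \eqref{limit}. Moreover $L=\sup_n\tilde F_n'(t_2)$ is finite, because $\tilde F_n'(t_2)\le\tilde F_n'(v_n)$ on a fixed ball for large $n$.

{\it Step 3: reflection.} Let $y^\mu=(y',2\mu-y_N)$, $v^\mu(y)=v(y^\mu)$, and
\begin{equation*}
W=v-v^\mu,\qquad w=W^+{\bf1}_{\{y_N<\mu\}}.
\end{equation*}
By \eqref{far}, $w\ge(v-t_1)^+$. Thus $w\not\equiv0$, and
\begin{equation}\label{theta}
(v-t_2)^+\le\theta w,\qquad\mbox{where }\theta=\frac{m-t_2}{m-t_1}<1.
\end{equation}
In the strip $\{0<y_N<2\mu\}$, $\Ds W$ is the Radon measure $\sigma=\lim(\tilde F_n(v_n)-\tilde F_n(v_n^\mu))$. Also $W<0$ on $\{y_N\le0\}$. Let $0\le\eta\in C_c^\infty(\R^N)$ and $\varphi=w\eta$. By Lemma~\ref{antisym}, $\varphi$ is admissible in \eqref{Vstable} and
\begin{equation}\label{lower}
[\varphi]^2+c\,\mathcal N\le\int w\eta^2\dd\sigma+\cE,\qquad\mathcal N=\iint_{|x-y|<1}\varphi(x)\varphi(y)\dd x\dd y,
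\end{equation}
where $\cE=\cE(w,\eta)$ is defined in \eqref{identity}.

We bound the first term on the right in two ways. Since $\tilde F_n'$ is nonnegative and nondecreasing, the difference $\tilde F_n(v_n)-\tilde F_n(v_n^\mu)$ is at most each of
\begin{equation*}
\tilde F_n'(v_n)(v_n-v_n^\mu)\qquad\mbox{and}\qquad L(v_n-v_n^\mu)^++\tilde F_n'(v_n)(v_n-t_2)^+.
\end{equation*}
We multiply by $w\eta^2$ and let $n\to\infty$. By \eqref{Vstable} and \eqref{theta},
\begin{equation*}
\int w\eta^2\dd\sigma\le[\varphi]^2\qquad\mbox{and}\qquad\int w\eta^2\dd\sigma\le L\|\varphi\|_{L^2}^2+\theta[\varphi]^2.
\end{equation*}
Inserting these bounds in \eqref{lower}, we get
\begin{equation}\label{two}
c\,\mathcal N\le\cE,\qquad(1-\theta)[\varphi]^2\le L\|\varphi\|_{L^2}^2+\cE.
\end{equation}
Integrating $\varphi(x)^2+\varphi(y)^2=(\varphi(x)-\varphi(y))^2+2\varphi(x)\varphi(y)$ over $\{|x-y|<\epsilon\}$, with $\epsilon<1$, gives
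\begin{equation*}
\|\varphi\|_{L^2}^2\le C\epsilon^{2s}[\varphi]^2+C\epsilon^{-N}\mathcal N.
\end{equation*}
For small $\epsilon$ this and \eqref{two} yield, with $C$ independent of $\eta$,
\begin{equation}\label{key}
\int w^2\eta^2\le C\iint w(x)w(y)(\eta(x)-\eta(y))^2k(x-y)\dd x\dd y.
\end{equation}

{\it Step 4: conclusion.} Let $J(R)=\sup_{R'\ge R}(R')^{-N}\int_{B_{R'}}w^2$. It is finite because $w$ is bounded, and positive because $w\not\equiv0$. Take $\eta=\eta_0(\cdot/R)$, where $0\le\eta_0\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then $\int(\eta(x)-\eta(y))^2k(x-y)\dd y\le CR^{-2s}$ for all $x$. The right-hand side of \eqref{key} is therefore at most
\begin{equation*}
CR^{-2s}\int_{B_{4R}}w^2+C\int_{B_{2R}}w\dd x\int_{|y|>4R}\frac{w(y)}{|y|^{N+2s}}\dd y\le CR^{N-2s}J(R),
\end{equation*}
by the Cauchy--Schwarz inequality on dyadic annuli. This holds for every $R>0$, and $J$ is nonincreasing. Hence $J(R)\le CR^{-2s}J(R)$, which is impossible for large $R$.
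\qed

\section{Applications}\label{s:appl}
We start with the two boundedness results.

\pf{Theorem~\ref{main}~i)}
Let $\Lambda/2\le\lambda<\Lambda$ and recall \eqref{split}. Since $\Lambda_1(\lambda,u_\lambda)>0$, the function $u_\lambda$ satisfies \eqref{almost} with nonlinearity $\lambda F$ and
\begin{equation*}
h=\lambda g_1(x,u_\lambda),\qquad a=-\lambda\partial_tg_1(x,u_\lambda).
\end{equation*}
By \eqref{g1}, \eqref{rho} and $u_\lambda\ge\uu_\lambda$, we have $a,h\ge0$, $a\le Cd^{-2s}$ and $h+au_\lambda\le Cd^{\gamma-2s}$, with $C$ independent of $\lambda$. By Proposition~\ref{basic}~ii), $\|u_\lambda\|_{L^1}$ is bounded. Theorem~\ref{global} now bounds $u_\lambda$ in $C^\alpha(\R^N)$, so $u_\Lambda$ is bounded.
\qed

\pf{Corollary~\ref{brezis}}
Extend $f$ to $t<0$ by $f(0)\exp(tf'(0)/f(0))$. By \cite{RS2}, the extremal solution belongs to $L^1(\Omega)$ and is the increasing limit of bounded stable solutions. These belong to $\Co$ by (L2), and Theorem~\ref{global} applies to them with $a=h=0$.
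\qed

\smallskip
We now construct the counterexample. The singular stable solution $-2s\ln|x|$ does not vanish outside the ball, so we first correct it.

\pf{Theorem~\ref{main}~ii)}
Let $\Omega=B_1$, $r=|x|$ and $A=A_{N,s}\le H_{N,s}$.

{\it Step 1: a logarithmic profile.} Set
\begin{equation*}
U_0(x)=2s\int_r^1(1-\tau^2)^{s-1}\frac{\dd\tau}\tau\quad\mbox{for }r<1,\qquad U_0(x)=0\quad\mbox{for }r\ge1.
\end{equation*}
Let $P(x)=(1-r^2)^{s-1}$ for $r<1$ and $P(x)=0$ otherwise. It is well known that $P$ is $s$-harmonic in $B_1$ (see \cite{Ab}). Comparing radial derivatives, we see that
\begin{equation*}
U_0(x)=-2s\ln r-2s\int_0^1\left(P(\tau x)-1\right)\frac{\dd\tau}\tau+{\rm const}\qquad\mbox{in }\R^N.
\end{equation*}
The integral converges in $L^1_s$, since $\|P(\tau\,\cdot)-1\|_{L^1_s}\le C\tau^{2s}$. So it is $s$-harmonic in $B_1$, and $\Ds U_0=Ar^{-2s}$ in $B_1$. The difference $U_0-\G[Ar^{-2s}]$ is $s$-harmonic, hence smooth, in $B_1$, and it vanishes continuously on $\partial B_1$. Thus $U_0=\G[Ar^{-2s}]$.

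Define $f_0$ on $[0,\infty)$ by $f_0(U_0)=A(r^{-2}-1)^s$ for $0<r\le1$. Differentiating in $r$, we find
\begin{equation}\label{f0}
f_0'(U_0)=Ar^{-2s},\qquad f_0''(U_0)=Ar^{-2s}(1-r^2)^{1-s}.
\end{equation}
So $f_0\in C^2([0,\infty))$, $f_0(0)=0$, $f_0'(0)=A$, $f_0''$ is positive and increasing on $(0,\infty)$, and $f_0'/f_0\to1$ at infinity. The remainder
\begin{equation*}
q_0=\Ds U_0-f_0(U_0)=Ar^{-2s}\left(1-(1-r^2)^s\right)
\end{equation*}
is comparable to $r^{2-2s}$ in $B_1$.

{\it Step 2: the boundary behaviour.} Let $\phi_*$ solve the pure singular problem with weight $K_*=(1-r^2)^{-\beta}$. It is unique by (L1), hence radial, and it is smooth in $B_1$ by interior regularity. Subtracting from $\phi_*$ a suitable radial function of $C_c^\infty(B_1)$, we obtain $z\in\Co$ with
\begin{equation*}
z=0\ \mbox{ in }B_{1/2},\qquad z=\phi_*\ \mbox{ near }\partial B_1,\qquad\int z(y)k(y)\dd y=0.
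\end{equation*}
Then $\zeta=\Ds z$ is smooth and radial in $B_1$, and $\zeta-K_*\phi_*^{-\delta}$ is bounded. Also $\zeta(0)=0$, so $\zeta=O(r^2)$ at the origin. Set
\begin{equation*}
U=U_0+\epsilon z,\qquad q=\Ds U-f_0(U)=q_0+\epsilon\zeta+f_0(U_0)-f_0(U).
\end{equation*}
We claim that for small $\epsilon>0$,
\begin{equation}\label{signs}
U\ge U_0/2,\qquad q\ge q_0/2,\qquad f_0'(U)-\delta q/U\le Ar^{-2s}\qquad\mbox{in }B_1\setminus\{0\}.
\end{equation}
The first inequality holds because $z\ge0$ near $\partial B_1$. In $B_{1/2}$ the other two follow from $U=U_0$ and $\zeta=O(r^2)$. In $B_1\setminus B_{1/2}$, $U$ is bounded, $q_0\ge c>0$ and $\zeta\ge-C$, while $f_0(U)-f_0(U_0)$ and $f_0'(U)-f_0'(U_0)$ are $O(\epsilon)$. This proves \eqref{signs}.

{\it Step 3: the data.} Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Define
\begin{equation*}
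f(t)=f_0(t)-\epsilon t^{-\delta}\chi(t),\qquad K=U^\delta q+\epsilon\chi(U).
\end{equation*}
For small $\epsilon$ the function $f$ is convex and has all the properties in the statement, so {\bf(f1)}--{\bf(f3)} hold. The weight $K$ is smooth and positive in $B_1\setminus\{0\}$. At the origin it tends to $\epsilon$ and $|\nabla K|\le Cr^{1-2s}|\ln r|^\delta$, so it is H\"older continuous there. Near $\partial B_1$, $U$ is comparable to $\phi_*$ and $q$ to $K_*\phi_*^{-\delta}$. Hence $K$ satisfies \eqref{K}, and $\phi$ is comparable to $\phi_*$ by (L1). By construction and by \eqref{signs},
\begin{equation}\label{Ustable}
U=\G[g(\cdot,U)],\qquad g_t(x,U)=f_0'(U)-\delta q/U-\epsilon U^{-\delta}\chi'(U)\le H_{N,s}r^{-2s}.
\end{equation}

{\it Step 4: $u_\Lambda$ is unbounded.} We follow the idea of \cite{BV}. Suppose that $u_\Lambda$ is bounded, so that $\Lambda_1(\Lambda,u_\Lambda)=0$. Since $U\in L^1$ and $U\le C\phi$ near $\partial B_1$, Fubini's theorem still gives \eqref{tangent} with $(\lambda,u)=(\Lambda,u_\Lambda)$ and $(\lambda',v)=(1,U)$. As $U\ne u_\Lambda$ near the origin, it follows that $\Lambda>1$.

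Let $u_1$ be the minimal solution of $(P_1)$ and $Z=U-u_1$. By \eqref{Ustable} and {\bf(f2)}, $\Ds Z<H_{N,s}r^{-2s}Z$ on $\{Z>0\}$. Because $N>2s$, the function $\ln r$ is locally in $H^s$ and $r^{-2s}$ belongs to the dual of $\Hs(B_1)$. So we may test with $(Z-\tau)^+$, $\tau>0$, which has compact support in $B_1$. We have $\int r^{-2s}(Z^+)^2<\infty$ and $Z^+\not\equiv0$. Letting $\tau\to0$, we obtain
\begin{equation*}
[Z^+]^2<H_{N,s}\int r^{-2s}(Z^+)^2,
\end{equation*}
which contradicts the Hardy inequality.
\qed

\begin{rema}
By \eqref{f0}, when \eqref{dim} fails $U_0$ is also an unbounded stable solution of \eqref{gelfand} in $B_1$, with $\lambda=1$ and nonlinearity $f_0'$. This nonlinearity satisfies the hypotheses of Corollary~\ref{brezis}.
\end{rema}

We finish with the subcritical case. In \cite{AGS} the bound near the boundary comes from moving planes and the Kelvin transform, which restricts $K$ and $f$. We use instead the blow-up method of \cite{GS} up to the boundary, with a barrier as in \cite{BDGQ}.

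\pf{Theorem~\ref{subcritical}}
Suppose that $(\lambda_n,u_n)\in\cS$, $\lambda_n\ge\lambda_0$ and $m_n=\max u_n=u_n(x_n)\to\infty$. Define $r_n\to0$ by $r_n^{-2s}=c_0\lambda_nm_n^{p-1}$. By Proposition~\ref{basic} and \eqref{rho}, $\lambda_nKu_n^{-\delta}\le Cd^{\gamma-2s}$. Hence
\begin{equation*}
\Ds u_n\le Cd^{\gamma-2s}+Cm_nr_n^{-2s}\le Cm_nr_n^{-\gamma}d^{\gamma-2s}\qquad\mbox{in }\{0<d<r_n\}.
\end{equation*}
In this set we compare $u_n$ with a large multiple of $m_nr_n^{-\gamma}\G[d^{\gamma-2s}]$, which exceeds $m_n$ on $\{d\ge r_n\}$ by (L3). We obtain
\begin{equation}\label{barrier}
u_n\le Cm_n(d/r_n)^\gamma\qquad\mbox{in }\R^N,
\end{equation}
and in particular $d(x_n)\ge cr_n$.

Along a subsequence, the domains $(\Omega-x_n)/r_n$ converge to a set $D\ni0$ which is $\R^N$ or an open half-space. The functions $v_n=u_n(x_n+r_n\,\cdot)/m_n$ take values in $[0,1]$, and $\Ds v_n-v_n^p\to0$ locally uniformly in $D$. By interior estimates and \eqref{barrier}, a subsequence converges locally uniformly in $\R^N$ to a continuous function $v$ with
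\begin{equation*}
\Ds v=v^p\ \mbox{ in }D,\qquad v=0\ \mbox{ in }\R^N\setminus D,\qquad0\le v\le1=v(0).
\end{equation*}
For $1<p<\frac{N+2s}{N-2s}$, the only bounded nonnegative solution of this problem is $0$: see \cite{JLX,CLL} for $D=\R^N$ and \cite{FW} for the half-space. This contradiction gives a uniform bound, and compactness follows from Proposition~\ref{basic}~iii).

In particular $u_\Lambda$ is bounded. By Theorem~\ref{branch}~iv) it is the only solution for $\lambda=\Lambda$. By compactness, all solutions with $\lambda$ close to $\Lambda$ then lie on the curve \eqref{fold}. So there are exactly two of them when $\lambda<\Lambda$ is close to $\Lambda$.

Finally let $\lambda_0\in(0,\Lambda)$, and suppose that $u_{\lambda_0}$ is the only solution of $(P_{\lambda_0})$ on $\cC$. The set
\begin{equation*}
\{(0,0)\}\cup\{(\lambda,u_\lambda):0<\lambda\le\lambda_0\}\cup\left(\cC\cap\{\lambda\ge\lambda_0\}\right)
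\end{equation*}
is closed and bounded. It is also open in $\cC$, because every solution close to $(0,0)$ or to some $(\lambda,u_\lambda)$ with $\lambda\le\lambda_0$ has $\Lambda_1>0$, and is therefore minimal. This is impossible, since $\cC$ is connected and unbounded.
\qed

\appendix
\section{}
We justify here the use of test functions for solutions which need not have finite energy. Both lemmas rest on the algebraic identity
\begin{equation}\label{identity}
\langle w,w\eta^2\rangle=[w\eta]^2-\cE(w,\eta),\qquad\cE(w,\eta)=\frac12\iint w(x)w(y)(\eta(x)-\eta(y))^2k(x-y)\dd x\dd y.
\end{equation}

\begin{lemm}\label{parts}
Let $w\in C(\R^N)$ be bounded, and suppose that $\Ds w=\sigma$ is a signed Radon measure in an open set $D$. Then $w\in H^s_{\rm loc}(D)$, and $\langle w,\varphi\rangle=\int\varphi\dd\sigma$ for all $\varphi\in C_c(D)\cap H^s(\R^N)$. If moreover $D$ is bounded, $w=0$ outside $D$ and $\sigma\le C\dd x$ on $\{w>0\}$, then $w^+\in\Hs(D)$.
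\end{lemm}
\pf{Lemma~\ref{parts}}
Let $\eta\in C_c^\infty(D)$, and let $w_\epsilon,\sigma_\epsilon$ be mollifications of $w,\sigma$. By \eqref{identity},
\begin{equation*}
[w_\epsilon\eta]^2\le\|w\|_\infty\int\eta^2|\sigma_\epsilon|+\|w\|_\infty^2[\eta]^2,
\end{equation*}
which stays bounded as $\epsilon\to0$. So $w\eta\in H^s(\R^N)$. The formula for $\langle w,\varphi\rangle$ then holds for smooth $\varphi$, and in general by mollifying $\varphi$. For the last assertion take $\varphi=(w-\epsilon)^+\in C_c(D)\cap H^s(\R^N)$. Then $[\varphi]^2\le\langle w,\varphi\rangle\le C\int w^+$, and we let $\epsilon\to0$.
\qed

\smallskip
The second lemma is a localized form of the computation behind the antisymmetric maximum principles of Jarohs and Weth \cite{JW}.

\begin{lemm}\label{antisym}
Let $\mu>0$, $\Sigma=\{y_N<\mu\}$ and $D=\{0<y_N<2\mu\}$. Let $W\in C(\R^N)$ be bounded, with $W(y^\mu)=-W(y)$ and $W<0$ on $\{y_N\le0\}$. Suppose that $\Ds W=\sigma$ is a signed Radon measure in $D$, and set $w=W^+{\bf1}_\Sigma$. If $0\le\eta\in C_c^\infty(\R^N)$, then $\varphi=w\eta\in C_c(D)\cap H^s(\R^N)$ and
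\begin{equation*}
[\varphi]^2+c\iint_{|x-y|<1}\varphi(x)\varphi(y)\dd x\dd y\le\int w\eta^2\dd\sigma+\cE(w,\eta),\qquad c=c(N,s,\mu)>0.
\end{equation*}
\end{lemm}
\pf{Lemma~\ref{antisym}}
The function $w$ is continuous and its support lies in $\{0<y_N\le\mu\}$. So $\varphi\in C_c(D)$. Choose $0\le\chi\in C_c^\infty(D)$, invariant under the reflection and equal to $1$ near the support of $\varphi$. By Lemma~\ref{parts}, the antisymmetric function $Z=\chi W$ lies in $H^s(\R^N)$. For $x\in\Sigma$ and $y\notin\Sigma$ we have $|x-y^\mu|\le|x-y|$ and
\begin{equation*}
2|Z(x)|\le|Z(x)-Z(y)|+|Z(x)-Z(y^\mu)|.
\end{equation*}
Hence $\chi w=Z^+{\bf1}_\Sigma\in H^s(\R^N)$. It follows that $\varphi$ and $w\eta^2$ lie in $H^s(\R^N)$, and that the integrals below converge absolutely.

By Lemma~\ref{parts} and \eqref{identity},
\begin{equation*}
\int w\eta^2\dd\sigma=[\varphi]^2-\cE(w,\eta)+\langle W-w,w\eta^2\rangle.
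\end{equation*}
Write $W=W^+-W^-$. Since $(W-w)w=0$, the last term equals $-\iint(w\eta^2)(x)(W-w)(y)k(x-y)\dd x\dd y$. By antisymmetry this is
\begin{equation*}
\iint_{\Sigma\times\Sigma}(w\eta^2)(x)\Big(W^-(y)\big(k(x-y)-k(x-y^\mu)\big)+w(y)k(x-y^\mu)\Big)\dd x\dd y.
\end{equation*}
The term containing $W^-$ is nonnegative. In the other one the kernel $k(x-y^\mu)$ is symmetric and $\eta(x)^2+\eta(y)^2\ge2\eta(x)\eta(y)$, so it is at least $\iint\varphi(x)\varphi(y)k(x-y^\mu)\dd x\dd y$. Finally, $|x-y^\mu|\le1+2\mu$ when $x,y$ lie in the support of $w$ and $|x-y|<1$.
\qed

\begin{thebibliography}{99}

\bibitem{Ab} N. Abatangelo, {\it Large $s$-harmonic functions and boundary blow-up solutions for the fractional Laplacian}, Discrete Contin. Dyn. Syst., 35 (2015), 5555--5607.

\bibitem{AGS} Adimurthi, J. Giacomoni and S. Santra, {\it Positive solutions to a fractional equation with singular nonlinearity}, J. Differential Equations, 265 (2018), 1191--1226; arXiv:1706.01965.

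\bibitem{AGW} R. Arora, J. Giacomoni and G. Warnault, {\it Regularity results for a class of nonlinear fractional Laplacian and singular problems}, NoDEA Nonlinear Differential Equations Appl., 28 (2021); arXiv:2009.11630.

\bibitem{BDMP} B. Barrios, I. De Bonis, M. Medina and I. Peral, {\it Semilinear problems for the fractional laplacian with a singular nonlinearity}, Open Math., 13 (2015), 390--407.

\bibitem{BDGQ} B. Barrios, L. Del Pezzo, J. Garc\'ia-Meli\'an and A. Quaas, {\it A priori bounds and existence of solutions for some nonlocal elliptic problems}, Rev. Mat. Iberoam., 34 (2018), 195--220.

\bibitem{BGP} B. Bougherara, J. Giacomoni and S. Prashanth, {\it Analytic global bifurcation and infinite turning points for very singular problems}, Calc. Var. Partial Differential Equations, 52 (2015), 829--856.

\bibitem{BV} H. Brezis and J.~L. V\'azquez, {\it Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid, 10 (1997), 443--469.

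\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, {\it Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math., 224 (2020), 187--252.

\bibitem{CS} X. Cabr\'e and T. Sanz-Perela, {\it A universal H\"older estimate up to dimension 4 for stable solutions to half-Laplacian semilinear equations}, J. Differential Equations, 317 (2022), 153--195.

\bibitem{CLL} W. Chen, C. Li and Y. Li, {\it A direct method of moving planes for the fractional Laplacian}, Adv. Math., 308 (2017), 404--437.

\bibitem{CR} M.~G. Crandall and P.~H. Rabinowitz, {\it Bifurcation, perturbation of simple eigenvalues and linearized stability}, Arch. Ration. Mech. Anal., 52 (1973), 161--180.

\bibitem{FW} M.~M. Fall and T. Weth, {\it Monotonicity and nonexistence results for some fractional elliptic problems in the half-space}, Commun. Contemp. Math., 18 (2016); arXiv:1309.7230.

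\bibitem{GMS} J. Giacomoni, T. Mukherjee and K. Sreenadh, {\it A global multiplicity result for a very singular critical nonlocal equation}, arXiv:1806.06167.

\bibitem{GS} B. Gidas and J. Spruck, {\it A priori bounds for positive solutions of nonlinear elliptic equations}, Comm. Partial Differential Equations, 6 (1981), 883--901.

\bibitem{JW} S. Jarohs and T. Weth, {\it Symmetry via antisymmetric maximum principles in nonlocal problems of variable order}, Ann. Mat. Pura Appl., 195 (2016), 273--291.

\bibitem{JLX} T. Jin, Y.~Y. Li and J. Xiong, {\it On a fractional Nirenberg problem, part I: blow up analysis and compactness of solutions}, J. Eur. Math. Soc., 16 (2014), 1111--1171.

\bibitem{Ra} P.~H. Rabinowitz, {\it Some global results for nonlinear eigenvalue problems}, J. Funct. Anal., 7 (1971), 487--513.

\bibitem{RO} X. Ros-Oton, {\it Regularity for the fractional Gelfand problem up to dimension 7}, J. Math. Anal. Appl., 419 (2014), 10--19.

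\bibitem{RS1} X. Ros-Oton and J. Serra, {\it The Dirichlet problem for the fractional Laplacian: regularity up to the boundary}, J. Math. Pures Appl., 101 (2014), 275--302.

\bibitem{RS2} X. Ros-Oton and J. Serra, {\it The extremal solution for the fractional Laplacian}, Calc. Var. Partial Differential Equations, 50 (2014), 723--750.

\bibitem{SP} T. Sanz-Perela, {\it Regularity of radial stable solutions to semilinear elliptic equations for the fractional Laplacian}, Commun. Pure Appl. Anal., 17 (2018), 2547--2575.

\bibitem{Si} L. Silvestre, {\it Regularity of the obstacle problem for a fractional power of the Laplace operator}, Comm. Pure Appl. Math., 60 (2007), 67--112.

\bibitem{Simon} L. Simon, {\it Schauder estimates by scaling}, Calc. Var. Partial Differential Equations, 5 (1997), 391--407.

\bibitem{X} Y. Xiao, {\it Universal H\"older estimates for stable solutions to semilinear equations of fractional order}, preprint (2026), arXiv:2610.24727.

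\end{thebibliography}
\end{document}
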